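\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\let\epsilon=\varepsilon
\newcommand{\case}[1]{\smallskip\noindent{\bf #1}}

\begin{document}
\title{Giving Burr's Conjecture the Third Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burr conjectured that a tree $T$ whose partition classes have sizes $t_1\le t_2$ has Ramsey number $\max(2t_2-1,2t_1+t_2-1)$. This is false in general, but Montgomery, Pavez-Sign\'e and Yan proved it for $n$-vertex trees with $\Delta(T)\le cn$, where $c>0$ is a tiny constant. Das, Reed and Skokan showed that $c$ cannot exceed $1/3$, and asked whether $1/3$ is the truth.

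We show that it is, for large trees. More precisely, Burr's formula holds exactly for every large tree with $\Delta(T)\le\max(t_1,t_2-t_1)$. For large trees this also removes the hypothesis $t_2\ge500t_1$ from the theorem of Das, Reed and Skokan. The degree bound is asymptotically best possible whenever $t_2\ge2t_1$.
\end{abstract}

\section{Introduction}

The Ramsey number ${\cal R}(T)$ of a tree $T$ is the least order of a complete graph in which every red/blue colouring of the edges contains a monochromatic copy of $T$. It has long been known for paths~\cite{GG} and for stars~\cite{Ha}. We call $T$ a \emph{$(t_1,t_2)$-tree} if its partition classes have sizes $t_1\le t_2$. Burr~\cite{Burr} observed that such a tree satisfies
\begin{equation}\label{eq:burr}
{\cal R}(T)\ge\max(2t_2-1,\,2t_1+t_2-1).
\end{equation}
To see this, take two red cliques, either both of order $t_2-1$ or of orders $t_1+t_2-1$ and $t_1-1$, and join them in blue. He conjectured that equality holds.

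Grossman, Harary and Klawe~\cite{GHK} found double stars for which \eqref{eq:burr} is off by one. Norin, Sun and Zhao~\cite{NSZ} found double stars for which it is off by a constant factor. These trees have very large maximum degree, and so the question became how large a degree the conjecture can tolerate. Haxell, {\L}uczak and Tingley~\cite{HLT} proved that \eqref{eq:burr} is asymptotically tight for $n$-vertex trees with $\Delta(T)=o(n)$. Montgomery, Pavez-Sign\'e and Yan~\cite{MPY} proved that it is exactly tight when $\Delta(T)\le cn$, for a very small $c>0$.

Recently, Das, Reed and Skokan located the threshold for very unbalanced trees.

\begin{theorem}[{\cite[Theorem 1.2]{DRS}}]\label{thm:DRS}
Equality holds in \eqref{eq:burr} when $t_2\ge500t_1$ and $\Delta(T)\le t_2-t_1$. For large $t_2\ge2t_1$, it fails for some $(t_1,t_2)$-tree with $\Delta(T)\le t_2-t_1+\tilde O(t_2^{2/3})$.
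\end{theorem}

The case $t_2=2t_1$ shows that $c\le1/3$. They asked whether this is best possible, and whether the condition $t_2\ge500t_1$ can be dropped. We answer both questions for large trees.

\begin{theorem}\label{thm:main}
There is an $n_0$ such that every $(t_1,t_2)$-tree $T$ with at least $n_0$ vertices and $\Delta(T)\le\max(t_1,t_2-t_1)$ satisfies
\[{\cal R}(T)=\max(2t_2-1,\,2t_1+t_2-1).\]
\end{theorem}

Since $\max(t_1,t_2-t_1)\ge(t_1+t_2)/3$, we obtain the optimal constant.

\begin{cor}
For large $n$, Burr's conjecture holds for every $n$-vertex tree of maximum degree at most $n/3$. The constant $1/3$ cannot be increased.
\end{cor}

As in~\cite{MPY}, we first show that a counterexample would resemble one of Burr's colourings, and then rule out such colourings. We do not use the results of \cite{HLT} or \cite{MPY}. We use Theorem~\ref{thm:DRS} for the range $t_2\ge500t_1$.

Several ingredients have earlier sources. Cutting a tree into seeds and shrubs comes from work on the Loebl--Koml\'os--S\'os conjecture~\cite{HKPSSS,PS}. Our fractional placements extend the unbalanced matchings of~\cite{HLT} and the skew matchings of~\cite{DPRS}. The role of edges whose ends have a large joint neighbourhood is familiar from double stars~\cite{GHK,NSZ}. In the exact part we use switchings in the style of Sauer and Spencer~\cite{SS}, and we follow~\cite{DRS} in comparing the largest degree between two cliques with the largest branches of the tree.

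Section~\ref{sec:tools} reduces embedding to a fractional problem. We solve that problem in Sections~\ref{sec:pairs} and~\ref{sec:rest}, treat the extremal colourings in Section~\ref{sec:exact}, and mention some open questions in Section~\ref{sec:end}.

\section{Some Common Machinery}\label{sec:tools}

We write $A,B$ for the classes of $T$, and put $a=|A|=t_1$, $b=|B|=t_2$ and
\[n=a+b,\qquad m=\max(a,b-a),\qquad N=n+m,\qquad t=b-m,\qquad t^*=n-N/2.\]
Suppose that Theorem~\ref{thm:main} is false. Then there is a sequence of trees $T$ with $n\to\infty$ and $\Delta(T)\le m$, and of colourings of $K_{N-1}$ with no monochromatic $T$. By Theorem~\ref{thm:DRS} we have $b<500a$. We shall constantly use the relations
\[0\le t\le t^*\le a\le m,\qquad N-b=a+m=n-t,\qquad 2t^*\le b\le N/2=m+t^*\le2m.\]
Each of $t=a$, $t^*=a$ and $N=2b$ is equivalent to $b\ge2a$. Each of $t=m$ and $N=4m$ is equivalent to $b=2a$.

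\subsection{The Colourings}

Apply the Regularity Lemma (see~\cite{KS}) with parameters $\epsilon_0\ll d_0$ that tend to $0$ slowly. We may assume that each cluster is irregular with only an $o(1)$ fraction of the others. Replace each cluster by an interval whose length $L$ is its order, and let $V$ be the union of these intervals. Two points of $V$ are \emph{adjacent} in a colour if their clusters form an $\epsilon_0$-regular pair of density at least $d_0$ in that colour.

The \emph{neighbourhood} $N(x)$ of a point is a set that contains, from each adjacent cluster, a proportion equal to the density. Within each cluster we choose it independently of the sets considered before it. We write
\[\deg(x,S)=|N(x)\cap S|,\qquad \deg x=|N(x)|,\qquad \nu(x,y)=|N(x)\cup N(y)|.\]
The colour is red unless we say otherwise.

Until the end of Section~\ref{sec:rest} we divide all sizes by $n$ and take limits along a fixed nonprincipal ultrafilter, while keeping the same letters. Thus $x<y$ means $y-x=\Omega(n)$, whereas $x\le y$ allows an error of $o(n)$. Sets of size $o(n)$ are \emph{null}, and statements about the points of a set refer to almost all of them. By a diagonal argument, conditions given by weak inequalities are closed. So maxima are attained, and a strict inequality that holds on a compact range of parameters holds with a uniform gap. The red and blue degrees of each point add up to $N$.

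Two sets, possibly overlapping, form a \emph{complete pair} in a colour if the other colour has density zero between them. A \emph{book} is a set $K$ that is complete to a non-null subset of itself, called its \emph{spine}. A \emph{clique} is a set complete to itself. The colouring is \emph{extremal} if, up to swapping the colours, one of the following holds.
\begin{description}[nosep]
\item[Type I.] We have $m=a$, and there is a red clique of size $n$ that is blue-complete to its complement.
\item[Type II.] We have $N=2b$, and $V$ is the union of two red cliques of size $b$.
\end{description}

\subsection{The Trees}

Let $\beta\to0$ slowly, with $\beta n\ll\epsilon_0L$. Root $T$, and choose $O(1/\beta)$ \emph{seeds}, including the root and closed under taking lowest common ancestors, whose removal leaves components of order at most $\beta n$. Each component has at most one seed directly below it. If it has one, consider the path in the component from its top vertex to the parent of that seed. If this path has at most $20\lceil1/\beta\rceil$ vertices, make them all seeds. Otherwise cut its last $20\lceil1/\beta\rceil$ vertices into segments of order $20$. Choose the segment that is smallest when taken together with the subtrees hanging from it. We call this piece a \emph{connector}, and make the vertices of the path below it into seeds.

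Seeds and connectors contain $O(\beta n)$ vertices in total. What remains splits into \emph{shrubs} of order at most $\beta n$, each rooted at a child of a seed. The vertices of a shrub in the class of its root are \emph{odd}, and the others are \emph{even}. Odd vertices other than the root are \emph{secondary}. A \emph{singleton} is a one-vertex shrub. A shrub is an \emph{$A$-shrub} or a \emph{$B$-shrub} according to the class of its seed. The shrubs of a single seed in $A$ form a \emph{block}. Until Section~\ref{sec:exact}, the degree condition is used only in the form that a block has at most $m$ roots.

Let the $A$-shrubs contain $a_1$ vertices of $A$ and $b_1$ of $B$. Define $a_2,b_2$ likewise for the $B$-shrubs. A vertex of $B$ that lies in a shrub and is not its root is \emph{free}. We put
\[\kappa=\text{the number of secondary vertices of $A$-shrubs},\qquad\lambda=\kappa+b_2,\qquad q=a_1+b_2.\]
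So $\lambda$ counts the free vertices and $q$ counts the even ones.

\subsection{Placements}

Fix a colour and a homomorphism from $T$ to $V$ with at most four image points, called \emph{hubs}. The hub of a shrub is the image of its seed. Usually $B$ goes to a single \emph{$B$-hub}, and the blocks are divided at will between one or two of its neighbours, the \emph{$A$-hubs}.

A \emph{placement} assigns to each shrub a random homomorphism to $V$ with at most four image points. The root must lie in the neighbourhood of its hub, and the distributions of the roots must have uniformly bounded density. The \emph{load} of a set is the expected number of vertices mapped into it. We say that $T$ \emph{fits} if, for some fixed $\eta>0$, some placement gives every set $S$ load at most $(1-\eta)|S|$.

\begin{lemma}\label{lem:embed}
The tree $T$ does not fit in either colour.
\end{lemma}
\begin{proof}
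We turn such a placement into an embedding. Take $\epsilon_0\ll\xi'\ll\xi\ll\zeta\ll d_0$. In each cluster reserve $\zeta L$ vertices for seeds and connectors. Call a seed \emph{big} if its degree exceeds $\xi n$.

Embed the at most $2/\xi$ big seeds first, in the reserved parts of the clusters of their hubs. By regularity we can respect their adjacencies, and give every set of them the expected number of common neighbours in the reserved part of each hub's cluster. We can also ensure that, in all but an $o(1)$ fraction of the clusters, their neighbourhoods intersect like independent sets of the right densities. Condition the shrubs on having their roots in these clusters. As root densities are bounded, this multiplies loads by at most $1+o(1)$.

Now sample homomorphisms for the shrubs of big seeds. Shrubs are small, so all loads are within $\epsilon_0L$ of their expectations. In any cluster, the roots belonging to a set of big seeds need at most a $1-\eta/2$ fraction of the part covered by the neighbourhoods of their hubs. That part is empty or has size at least $d_0L$, and the actual neighbourhoods of the seeds cover essentially at least as much. By Hall's theorem, we can give the big seeds disjoint private sets inside their neighbourhoods, each exceeding its demand by $\xi'L$. All other shrub vertices will use the rest of the cluster, which has $\eta L/2$ vertices to spare.

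Embed $T$ from the top down. Choose each vertex typical with respect to the unused parts of the sets intended for its children, and inside the common neighbourhood of its big children. When we reach a seed that is not big, we choose an image with at least $\eta d_0L/4$ available neighbours in the clusters adjacent to its hub, with an $o(1)$ fraction of all clusters as exceptions. We then condition and sample its shrubs as before. Its roots need $O(\xi L)$ vertices per cluster, so we lend it private sets of size $\zeta L$ until its shrubs are embedded. By Azuma's inequality, the total loads stay close to their expectations.

Finally, consider a connector. The image of the shrub above it, together with the hubs, spans a connected graph on at most eight points. So there is a walk of length $20$ from the image of the connector's parent to the hub of its last path vertex. We embed the path along this walk, and the hanging subtrees along edges of the walk, using reserved vertices.
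\end{proof}

A \emph{share} of a family of shrubs consists of the same fraction of each of them. A shrub is \emph{folded} on an edge if its two classes go to the two ends. Mass is \emph{spread} over a set if its load there has density at most $1$. When the other inequalities in an argument are strict, this density may be lowered to $1-\eta$, and we do so without comment.

\begin{obs}\label{obs:move}
Suppose that there is a positive density of edges $xz$ with $x\in S$ and $z\in S'$, and that the $A$-hub is complete to $S$. For a suitable $B$-hub in $S$, a small share of all the shrubs can be folded on these edges, with $B$ in $S$ and $A$ in $S'$. The same holds with $A$ and $B$ interchanged.
\end{obs}
Indeed, it suffices to take a typical $B$-hub among the points with positive degree into $S'$.

\subsection{Orders}

Given an order on $V$, the \emph{depth} of a point is the size of the set of points before it. Let $H_h$ be the set of points of depth at most $h$, and let $W_h=V\setminus H_h$.

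\begin{lemma}\label{lem:order}
Fix the hubs. Suppose that for every order there are $\eta>0$ and a placement in which each $H_h$ has load at most $\max(0,h-\eta)$. Then $T$ fits.
\end{lemma}
\begin{proof}
By a diagonal argument, $\eta$ and the bound on root densities may be taken independent of the order. Cut the clusters along the neighbourhoods of the hubs, and let $y\ge0$ be a function that is constant on each part. Order $V$ by decreasing $y$. Integrating over the level sets of $y$ shows that some placement has $y$-weighted load at most $(1-\eta/N)\int y$. The minimax theorem gives one placement that works for all $y$.
\end{proof}

The \emph{supply} at level $h$ is the mass placed deeper than $h$. Our task will be to make it exceed $n-h$. The \emph{reach} of a point is the essential supremum of the depths of the points adjacent to it. It is at least the degree of the point. The points of reach at most $h$ are blue-complete to $W_h$. Hence
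\begin{equation}\label{eq:reach}
\text{if all blue books have size at most $N-g$, then reach}\ge\min(\text{depth},g).
\end{equation}
For a hub $u$, let $d_u\ge\deg u$ be the essential supremum of the depths in $N(u)$. We say that $u$ is \emph{trapped} at the levels $h\ge d_u$. Note that $\max(d_u,d_v)\ge\nu(u,v)$.

By \emph{default}, we fold a shrub with its root at a deepest point of the neighbourhood of its hub, and its even vertices at a deepest neighbour of that point. Here and below, `a deepest point' means a random point from an arbitrarily small deepest portion of positive size.

\section{The Colourings with a Large Complete Pair}\label{sec:pairs}

Call a complete pair of disjoint sets \emph{large} if both have size at least $m$ and their total size is at least $b+m$. If $\lambda=0$, we also require the total to exceed $n$.

\begin{prop}\label{prop:pair}
If there is a large pair, then the colouring is extremal.
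\end{prop}

Suppose that it is not extremal. Let $(P_1,P_2)$ be a large pair of greatest total size $\sigma$, say a blue one, and let $O=V\setminus(P_1\cup P_2)$. Then $|O|\le a$. By maximality, the points of $O$ have positive red degree into both $P_i$.

Suppose that $|P_2|>b$. As $T$ does not fit, $|P_1|=a=m$. By Observation~\ref{obs:move}, $P_2$ is red-complete to $V\setminus P_1$, so it is the spine of a red book of size $n$. If $O$ is not null, the same observation moves a little of $A$ into $P_1$, and $T$ fits in red. If $O$ is null, we have Type I.

So $r_1=b-|P_2|$ and $r_2=b-|P_1|$ are nonnegative. With $Z_i=P_i\cup O$, we have
\[r_1+r_2\le t,\qquad|P_i|\ge m+r_i,\qquad|Z_i|=N-b+r_i,\qquad|O|=r_1+r_2+N-2b.\]

\subsection{The Blue Graph}

Take a blue $A$-hub in $P_i$ and $B$-hub in $P_{3-i}$. We say that side $i$ \emph{absorbs} $\rho$ if mass $\rho$ of $B$ can be spread in $Z_i$, together with its neighbours in $P_i$.

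\begin{claim}\label{cl:absorb}
\begin{enumerate}[label=(\alph*),nosep]
\item Side $i$ does not absorb more than $r_i$.
\item Suppose that it absorbs $r_i$ into a set $S\subseteq O$ of size $r_i$ without using all the free vertices, and that the points of $O\setminus S$ have positive blue degree into $P_{3-i}$. Then $Z_i\setminus S$ is a red clique.
\end{enumerate}
\end{claim}
\begin{proof}
(a) Absorb slightly more than $r_i$. Put the rest of $A$ in $P_i$ and the rest of $B$ in $P_{3-i}$. Then $T$ fits if $\sigma>n$, or if some mass lies in $O$. If $\sigma=n$, then $\lambda>0$ and $|O|=m$, and by maximality $O$ is not red-complete to $P_1\cup P_2$. Blue edges from $O$ to $P_i$ let us put some free vertices in $O$. Blue edges from $O$ to $P_{3-i}$ let us put some of $A$ there.

(b) Suppose that there is a positive density of blue edges $zx$ in $Z_i\setminus S$. If $z\in P_i$, we can absorb more. Otherwise take a small share of the shrubs with an unused free vertex. Put their vertices of $A$ at $z$, their free vertices at $x$, and any root in $B$ at a neighbour of $z$ in $P_{3-i}$. With the $B$-hub of Observation~\ref{obs:move}, $T$ fits.
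\end{proof}

Let $\ell$ be the number of \emph{free leaves}, that is, free vertices with no child in their shrub. At least $b-a\ge t$ vertices of $B$ have no child, so there are at least $t-\ell$ singleton $A$-shrubs. A typical $A$-hub can therefore absorb up to $t-\ell$ into any part of its blue neighbourhood in $Z_i$. It can absorb slightly more if there is space, by folding a small share of the other shrubs.

\begin{lemma}\label{lem:structure}
We have $\ell<t$, the set $O$ is not null, and one of the following holds.
\begin{enumerate}[label=(S\arabic*),nosep]
\item For each $i$, the points of $P_i$ have blue degree at most $r_i$ into $Z_i$. On one side, called \emph{strong}, we have $\ell<r_i$, and these degrees are at most $r_i-\ell$, and are less than $r_i$ if $\lambda>0$.
\item We have $N=2b$, and $V$ splits into two red books of size $b$, with spines $P_1$ and $P_2$.
\end{enumerate}
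\end{lemma}
\begin{proof}
A \emph{cover} of side $i$ is a function $y_i:Z_i\to\{0,\frac12,1\}$ with $\int y_i\le r_i$, such that $y_i(x)+y_i(z)\ge1$ for almost every blue edge $xz$ with $x\in P_i$ and $z\in Z_i$.

Suppose that side $1$ has no cover. Then its blue edges have positive density, and by duality they contain a fractional matching of size greater than $r_1$. Free leaves can be absorbed along this matching. Absorbing mass $\rho$ at the hub destroys at most $\rho$ of the matching. So Claim~\ref{cl:absorb}(a) gives $\ell<r_1$ and the degree bound $r_1-\ell$. If $\lambda>0$, the matching can absorb some free vertices even when $\ell=0$, which gives the strict bound. As $r_2<t-\ell$, singletons give the bound on side $2$. Thus (S1) holds.

Now suppose that both sides have covers. Let $G_i,M_i,C_i$ be the parts of $P_i$ on which $y_i$ equals $0,\frac12,1$. Let $M_i'$ be the part of $O$ on which $y_i=\frac12$. If $|M_i'|\ge|M_i|$, round $y_i$ up on $M_i$ and down on $M_i'$. Let $O_0\subseteq O$ be the set where both covers vanish, and put
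\[o=|O_0|,\qquad o_i=r_i-|O\cap\operatorname{supp}y_i|\ge|C_i|+\tfrac12(|M_i|-|M_i'|).\]
Then $o\ge o_1+o_2+N-2b$ and $|G_i|\ge m-o_i$. The set $K_i=\{y_i<1\}$ has size at least $N-b$ and is red-complete to $G_i$. The set $O_0$ is red-complete to $X=(P_1\setminus C_1)\cup(P_2\setminus C_2)$. Moreover $|X|+o\ge n$. Equality here requires $b=2a$, $\sigma=n$, both $M_i$ to be null, and the supports of the covers to be disjoint.

Assume first that the covers can be chosen with $o>0$. Number the sides so that $o_1\le o/2$. Let $\varphi=\min(1,o/a_2)$, or $\varphi=1$ if $a_2=0$.

\case{Case 1:} $b_1+\varphi b_2\le t$.

Here $\varphi\le(t-b_1)/(b-b_1)\le\frac12$. Take a red $B$-hub in $O_0$ and $A$-hub in $G_1$. Give side $1$ the $A$-shrubs, and a share $f$ of the $B$-shrubs just large enough that $f>\varphi$ and side $1$ has mass greater than $t$. Then $f$ is at most about $\frac12$. Side $2$ gets the rest, which also has mass greater than $t$, because $(1-\varphi)b_2\ge m$. The vertices of $A$ on side $i$ fit in $G_i$, since $|G_1|>a-o\ge a-a_2/2$ and $|G_2|\ge a-o$. Each side has mass less than $N-b$. Also $|K_1\cup K_2|\ge N-r_1-r_2\ge n$, and equality would force $o=a$. So the vertices of $B$ fit in the sets $K_i$, and $T$ fits.

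\case{Case 2:} $b_1+\varphi b_2>t$.

Take a red $A$-hub in $O_0$ and $B$-hub in $G_1$. Fold shrubs so as to almost fill $O_0$ with vertices of $A$, using $B$-shrubs first, and with their vertices of $B$ in $X$. The remaining $B$-shrubs have mass less than $N-b-o$. They go into $K_1\setminus O_0$, with $A$ in $G_1$. The remaining $A$-shrubs go into the sets $P_i\setminus C_i$, in proportion to the space left, with $A$ in $G_i$. The sets $G_i$ are large enough, as before. So $T$ fits unless $|X|+o=n$.

Suppose that $|X|+o=n$. Then $|G_i|\ge m$, so either side can serve as side $1$. If $o<a$, we may assume that $K_1$ meets $O\setminus O_0$ in a non-null set. We move there a little of the even part of the remaining shrubs, and $T$ fits.

If $o=a$, then $O_0=O$ and $|C_i|=r_i$. By Observation~\ref{obs:move}, each $C_i$ is blue-complete to $O$. Folding a share of all the shrubs on this pair, side $i$ absorbs $\min(a,2r_i)$. So we may assume that $r_1=0$ and $r_2=a$, and then $P_2$ is a red clique by Claim~\ref{cl:absorb}(b). We replace $y_2$ by the indicator function of $O$.

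\smallskip
We are left with covers of minimum weight for which $o=0$. They are the indicator functions of sets $S_1,S_2$ of sizes $r_1,r_2$ that partition $O$. This gives (S2), and $O$ is not null since the colouring is not of Type II. By minimality, the points of $S_i$ have positive blue degree into $P_i$ and can be matched into it. If $\ell\ge t$, then Claim~\ref{cl:absorb}(b) applies to each side with $r_{3-i}>0$, and so both books are cliques. Hence $\ell<t$.
\end{proof}

For $w\in O$, write $X_i=N(w)\cap P_i$ and $X=X_1\cup X_2$.

\begin{claim}\label{cl:w}
Let $F$ be a set of $\rho$ free vertices that contains the free leaves and has $\alpha$ neighbours. Suppose that a non-null set of points of $P_1\cup P_2$ have red degree less than $\rho$ into $O$. Then a non-null set of $w\in O$ satisfy $|X_1|,|X_2|\ge\min(\rho,m)$ and $|X|>n-\alpha\ge b$.
\end{claim}
\begin{proof}
Let the blue $A$-hub be such a point, say in $P_1$. Its blue degree into $O$ exceeds $r_1+r_2-\rho$, and this quantity is at most $t-\ell$. So the hub can absorb $r_1-e_1$ into $O$, for some $e_1\in[0,r_1]$ with $e_1+r_2<\rho$. Put $e_2=r_2$, and let $S_i$ consist of the points of $O$ with blue degree greater than $\alpha e_i/\rho$ into $P_i$.

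A share of $F$ of mass slightly more than $e_i$ can be absorbed greedily anywhere in $S_i$. Hence $|S_i|\le r_i$. If $S_1\cup S_2=O$, then $N=2b$, and Claim~\ref{cl:absorb}(b) shows that the colouring has Type II. So we can take $w\notin S_1\cup S_2$. Then $|X|>\sigma-\alpha$ and $|X_i|\ge m+e_i-ae_i/\rho\ge\min(\rho,m)$.
\end{proof}

\subsection{The Red Graph}

By Lemma~\ref{lem:structure}, the points of $P_i$ have red degree at least $m$ into $P_i$ and at least $N-b$ into $Z_i$. On a strong side both bounds improve by $\ell$. A point of $P_1$ and a point of $P_2$ have more than $n$ red neighbours between them. Indeed, in (S1) they miss at most $r_1+r_2\le m$ points, and equality would give $\sigma=n$ and hence $\lambda>0$.

Shrubs whose hub is in $P_i$ will be placed on side $i$ in two stages. In the first stage, we put the odd vertices of each nonsingleton shrub at a neighbour of its hub in $P_i$. There is one exception. If the side is not strong, a nonsingleton $A$-shrub with more odd than even vertices has its even vertices put in $P_i$ instead. Such a shrub has a free leaf, and we call its root \emph{awkward}.

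Apart from an extra $\ell$ on a strong side, the first stage places at most the mass of $A$ in these shrubs. For $A$-shrubs it also places at most half of their total mass. It can be done greedily if
\begin{equation}\label{eq:stage}
\text{this bound, plus the mass already placed in $P_i$, is less than $m$.}
\end{equation}

In the second stage we spread the remaining vertices by Hall's theorem. This succeeds if both sides have total mass less than $N-b$, or equivalently greater than $t$. To see this, first ignore the awkward roots. A family of vertices from both sides has more than $n$ points available, and a family from side $i$ has at least $N-b$ points available in $Z_i$. In (S2), awkward roots behave like all other vertices. In (S1), they have mass at most $\ell$, which is paid for by the extra degree on the strong side. A family consisting only of awkward roots has at least $|Z_i|-2r_i\ge m+\ell$ points available, which suffices by \eqref{eq:stage}.

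\begin{proof}[Proof of Proposition~\ref{prop:pair}]
If Claim~\ref{cl:w} applies to the set of all free vertices, take $w$ from it. Otherwise, note that the mean of $|X_1|/|P_1|+|X_2|/|P_2|$ over $O$ is at least $2-(r_1+r_2)/|O|\ge1$. So we can take a typical $w$ with $|X|>a$. Number the sides so that $|X_1|\le|X_2|$. Let $w$ be the $B$-hub, and take typical $A$-hubs $u_i\in X_i$.

Let $n_2=a_2+b_2$. We give a share $f\in(\frac12,1)$ of the $B$-shrubs to side $2$ and the rest to side $1$. We begin by spreading their odd vertices in $X_2$ and $X_1$, which requires $fa_2<|X_2|$ and $(1-f)a_2<|X_1|$. If $n_2>N-b$, then $\lambda>m\ge|O|$, so $|X_1|\ge m$ and we take $f$ just above $\frac12$. Otherwise we take $f$ very close to its supremum. In both cases $fn_2<N-b$.

If the blocks can be divided so that both sides have mass greater than $t$, then $T$ fits. Here \eqref{eq:stage} holds because neither side contains all of $A$ if $a_2>0$, and by the half-mass bound if $a_2=0$.

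So no such division exists, and in particular $fn_2\le t$. Let $c$ be a largest block. Suppose that it has mass $n_c$, including $a_c$ vertices of $A$ and $\kappa_c$ free vertices. Adding blocks to side $2$ one at a time, starting with $c$, leaves two possibilities.
\begin{itemize}[nosep]
\item We have $b=2a$ and $n_2=0$, and there are three blocks of mass $a$. We choose $c$ with $a_c>0$, and give side $1$ two blocks including $c$.
\item We have $n_c+fn_2\ge N-b$. We give side $1$ only the block $c$. Its mass then exceeds $t$, and so is at least $N-b$.
\end{itemize}
In either event side $1$ has mass $N-b+\omega$ with $\omega\ge0$. The block $c$ has more than $\omega$ vertices that are not roots, since in the second event $n_c-m=\omega+a-(1-f)n_2$. In the second event, $n_c\le m+a_1+\kappa_c$ also gives
\begin{equation}\label{eq:omega}
\omega+fa_2\le\kappa_c+(1-f)b_2.
\end{equation}
If $w$ came from Claim~\ref{cl:w}, then $|X_2|>b/2\ge t$, and so $f$ may be taken arbitrarily close to $1$.

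\case{Case 1:} There are three equal blocks, or the points of $P_1\cup P_2$ have red degree at least $\kappa_c$ into $O$.

There is a red matching of $O$ into $P_2$. Indeed, a set $S\subseteq O$ with $|S|>r_2$ has all of $P_2$ as neighbours. If a smaller $S$ had a neighbourhood $Q\subseteq P_2$ with $|Q|<|S|$, then $(P_1\cup S,P_2\setminus Q)$ would contradict maximality.

We move a share of the shrubs of $c$ onto this matching. Their roots go to $N(u_1)\cap O$, their even vertices go to $P_2$, and their secondary vertices join the second stage on side $2$. Moving mass $\omega$ to side $2$ takes $\omega a_c/(a_c+\kappa_c)$ of the matching. The $B$-shrubs obstruct at most $fa_2$ of it, and we can make this strict if $a_2>0$, as they do not fill $X_2$.

Now $\deg(u_1,O)>0$. If $w$ did not come from Claim~\ref{cl:w}, then $\deg(u_1,O)\ge\lambda\ge\kappa_c+b_2$. So in every case we can move slightly more than $\omega$, by \eqref{eq:omega}.

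We use less than $|O|\le a$ of the matching. So both sides now have mass less than $N-b$, even if the new roots are counted on both. Condition \eqref{eq:stage} holds as before, except on side $2$ when $a_2=0$. There the first stage needs at most $(t-\omega)/2$ plus the amount of matching used, which is less than $m$. So $T$ fits.

\case{Case 2:} Otherwise.

Now $w$ came from Claim~\ref{cl:w}. Letting $f\to1$, we may assume that $n_c=N-b+\omega$ with $0\le\omega\le\min(\kappa_c,t)$. Apply Claim~\ref{cl:w} again, to the free vertices of $c$ together with all free leaves. This gives a new $w$ with $|X|>n-\alpha$ and, after renumbering, $|X_2|>t$ and $|X_1|\ge\omega$.

Make $w$ the hub of $c$. All other shrubs go on side $1$, with a $B$-hub in $X_1$ and an $A$-hub in $P_1$. The nonsingleton shrubs of $c$ have $p\le a_c+\ell$ odd vertices. As $p+a_c\ge a>\ell$, we have $a_c>0$. We put the odd vertices of a share $f'$ of these shrubs in $X_1$, and those of the others in $X_2$. We take $f'$ just large enough that side $1$ has mass greater than $t$ and $(1-f')p<|X_2|$.

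If the first requirement determines $f'$, then $f'p$ is tiny or less than $\omega$. Side $1$ then has mass about $t$, and \eqref{eq:stage} holds since $a_c>0$. If the second determines $f'$, then $f'p$ is about $p-|X_2|$, which is less than both $|X_1|$ and $a_c$. Again \eqref{eq:stage} holds. In both cases each side has mass less than $N-b$.

The singletons of $c$ join the second stage, and may go anywhere in $X$. Together with vertices of side $1$ they have at least $N-b+|X_2|>n$ points available. Together with side $2$ they have total mass less than $N-b$. Finally, they, the awkward roots and the first-stage vertices have total mass at most $n-\alpha<|X|$. This is because none of them is an even vertex of $c$, and each other shrub omits either its free leaves or their parents. So Hall's condition holds, and $T$ fits.
\end{proof}

\section{The Remaining Colourings}\label{sec:rest}

\begin{prop}\label{prop:rest}
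There is a large pair.
\end{prop}

Throughout this section we assume that there is none. Our aim is to choose hubs to which Lemma~\ref{lem:order} applies. The assumption gives the following at once.

\begin{obs}\label{obs:special}
Let $\tau\ge0$ and $X\subseteq H_{n-\tau}$, and let $Q$ be the set of points of $X$ with reach greater than $n-\tau$. Then $|Q|>|X|-m$ or $|Q|\ge|X|-b+\tau$. The latter inequality is strict if $\lambda>0$ or $b>2a$. In particular, if $|X|\ge N/2$ then $|Q|\ge\tau$, strictly unless $\lambda=0$ and $|X|=b=2a$.
\end{obs}

We also note that some edge has both ends of degree at least $N/2$ in its colour. We may assume that at least half of the points have red degree at least $N/2$. If they span no red edge, then they form a blue clique of size at least $N/2$.

\subsection{Books}

Let $D^*$ be the largest size of the common neighbourhood of the ends of an edge, in its colour. Every book has size at most $D^*$.

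\begin{lemma}\label{lem:book}
\begin{enumerate}[label=(\alph*),nosep]
\item No book $K$ with spine $S$ satisfies $|K|\ge N/2$, $|K|+q>n$ and $|K|+|S|\ge D^*+m$, together with $|K|>b$ if $\lambda=0$.
\item Either $D^*<n$, or $D^*=n$ and $q=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Say that the book is blue, and take both hubs in $S$. Note that $|S|\ge m$. If $|K|\le n$, there is a blue matching of size greater than $n-|K|$ from $K$ to its complement. Otherwise K\"onig's theorem would leave a large red pair.

We use this matching to move more than $n-|K|$ out of $K$. Consider a matching edge $xz$ with $x\in K$. A nonsingleton shrub with at least as many even as odd vertices is folded with its root at $x$. Any other nonsingleton shrub has its even vertices at $x$ and its secondary vertices at $z$. Its root goes in $S$, or anywhere in $K$ if $x\in S$. Each shrub moves at least as much mass as its even part, and at least as much as it puts on $x$. All remaining shrubs are folded in $K$, with their smaller class in $S$.

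This needs at most $a$ of the spine, so $T$ fits if $|S|>a$. If $|S|=a$, it fits unless $q>0$ and $K\setminus S$ is red-complete to $V\setminus S$. In that case $|K|=D^*$, and $V\setminus S$ is a red book of size $n$. So $D^*\ge n$, and the red spine has size at least $b$. The same argument in red now shows that $a=b$, that $|K|=n$, and that $S\cup(V\setminus K)$ is a blue clique of size $n$. This is a book with spine larger than $a$, so $T$ fits.

(b) Otherwise, take red hubs with a common neighbourhood $X$ of size $D^*\ge n$, and fix an order. Suppose that $0\le\tau\le n$ and $\tau<D^*$, and that no point of $X$ has depth greater than $\tau$ and reach greater than $n-\tau$. Then $X\cap W_\tau$ and $W_{n-\tau}$ form a blue complete pair of total size at least $D^*+m\ge N$. They can be disjoint only if $\tau=0$, and then the pair is large. So their union is a book, of size at least $\max(n-\tau,m+\tau)$, with their intersection as its spine.

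Let $p=n-q$. This contradicts (a) if $p\le q$ and $\tau\le p$. It also does so if $p>q$ and either $\tau\ge p$ or $\tau=0<q$. Now fold all the shrubs at a uniform rate, as a parameter $s$ runs from $0$ to $1$, on the edges so obtained. If $p\le q$, use $\tau=ps$. If $p>q$, use $\tau=n-qs$, except that when $D^*=n$ we use $\tau=0$ for a tiny initial share. Lemma~\ref{lem:order} applies.
\end{proof}

\subsection{Trees with Heavy $B$-Shrubs}

In this subsection we suppose that $b_2>a_2$, or that $b_2=a_2$ and $b<2a$. Then $q>t^*$.

\begin{lemma}\label{lem:inout}
Let $\max(D^*,N/2)\le D<n$, let $|X|\ge D$, and let $0\le\tau'\le\tau\le D$ with $\tau'\le a$. For any order, $X$ contains a non-null set of one of the following kinds.
\begin{description}[nosep]
\item[Outward points.] These have depth greater than $\tau'$ and reach greater than $n-\tau$.
\item[Inward points.] These have depth greater than $n-\tau$ and reach greater than $N/2$, and are blue-complete to $X\cap W_{\tau'}$.
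\end{description}
If there are no outward points, then $D-\tau'<N/2$, and fewer than $N/2$ points of $V$ have reach at most $n-\tau$.
\end{lemma}
\begin{proof}
If there are no outward points, then $P=X\cap W_{\tau'}$ is blue-complete to $W=W_{n-\tau}$, and $|P|+|W|\ge D+m$. If these sets are disjoint, then $X\subseteq H_{n-\tau}$, so $|P|\ge2D-n\ge m$ and the pair is large. Hence $I=P\cap W$ is the spine of a blue book. By Lemma~\ref{lem:book}(a), the set of all points blue-complete to $I$ has size less than $N/2$. This gives all the assertions.
\end{proof}

Take red hubs of degree at least $D=\max(D^*,N/2)$. Put $g=N-D>m$, and fix an order. We place the $B$-shrubs at a uniform rate, and then the $A$-shrubs. As we go we declare some of the mass \emph{deep} and some \emph{shallow}. Let $\tau$ and $\tau'$ be the amounts so far. At each moment we apply Lemma~\ref{lem:inout} to the neighbourhood of the current hub, with $\min(\tau,D)$ in place of $\tau$.

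If there are outward points, we fold with the roots there and the even vertices at deepest neighbours. The odd mass is shallow and the even mass is deep. Otherwise we fold with the roots at inward points. The odd mass is then deep, and we call the even mass \emph{middle}.

Thus the $x$th unit of deep mass has depth greater than $n-x$, and the $x$th unit of shallow mass has depth greater than $x$. Middle mass has depth greater than $n-t^*$. It can therefore be appended to the deep mass, provided that the latter totals at least $t^*$. By compactness, finitely many choices suffice for this process.

\case{Case 1:} $a_1\le b_1$.

The $B$-shrubs give deep mass at least $a_2$. They give more if $b_2>a_2$, since the first steps are outward. We modify the outward steps for $A$-shrubs so that only the roots of nonsingletons are shallow. Singletons are placed by default, and secondary vertices go to deepest neighbours of the even ones. These have depth at least $g$, by \eqref{eq:reach}. So $\tau'\le\tau$ throughout.

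Each share of the $A$-shrubs gives at least its even mass as deep mass. Hence $\tau$ exceeds $n-D$ after a share of at most about $(n-D)/a$ has been used. We place the rest by default. Their odd mass is deep, and their even mass has depth at least $g$. The total deep mass is at least $a\ge t^*$. The mass that is neither deep nor middle is at most about
\[a+(b_1-a_1)\frac{n-D}{a}<a+m\,\frac{n-D}{a}\le m+n-D=g.\]
So $T$ fits.

\case{Case 2:} $a_1>b_1$ and $a_2+b_1\ge t^*$.

The unmodified process gives deep mass at least $a_2+b_1$, so $T$ fits.

\case{Case 3:} $a_1>b_1$ and $a_2+b_1<t^*$.

We choose the hubs afresh. The $B$-hub $v$ will have degree at least $D$, for a new $D$, and the $A$-hub $u$ will have degree at least $N/2-a_2>a+b_1$. If all steps for the $B$-shrubs are outward, we finish by placing the $A$-shrubs by default.

If some edge has degrees at least $N/2+a_2$ and $N/2-a_2$, we may take $D=\max(D^*,N/2+a_2)$, and all the steps are outward. So suppose that there is no such edge. Then every degree is less than $N/2+a_2$, since otherwise a neighbourhood would contain such an edge in the other colour. Let $v$ have the largest degree $D$, say in red, and let its neighbour $u$ maximise $\nu(u,v)$.

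Suppose that there is a first step with no outward points. An inward point $x$ satisfies $\nu(x,v)\ge(N-D)+(D-a_2)>n$, so $\nu(u,v)>n$. The points of reach at most $n-\tau$ form a set of size less than $N/2$, which together with $H_{\tau'}$ covers $N(v)$. Hence more than $t^*-\tau'$ points of $N(u)\cap W_{\tau'}$ have reach greater than $n-\tau$. The deepest of them has depth greater than $t^*>a_2+b_1$. We fold all the $A$-shrubs outward from there, and the remaining $B$-shrubs at inward points. The deep mass is at least $a$, so $T$ fits.

\subsection{Trees with Light $B$-Shrubs}

We may now assume that $b_2\le a_2$, with strict inequality if $b<2a$. So $b_1-a_1\ge b-a$ and $q\le a$.

We \emph{push} a nonsingleton shrub from a point $x$ by putting its root at $x$, its even vertices at a deepest neighbour $z$ of $x$, and its secondary vertices at a deepest neighbour of $z$. Unless we say otherwise, the roots are spread, with a set of size $s$ carrying shrubs of even mass $s$. Singletons are always placed by default.

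To \emph{push the $B$-shrubs} at their hub $v$, we use the points of $N(v)$ of reach greater than $d_v$, in decreasing order of reach. We stop when these run out, or when only a tiny share $\epsilon$ of the $B$-shrubs remains. The rest are placed by default. At a level $h<d_v$, the $B$-shrubs then supply at least $b_2$, and more if $a_2>b_2$. At a level $h\ge d_v$, they supply at least the smaller of $(1-\epsilon)b_2$ and the number of points of $N(v)$ of reach greater than $h$.

\begin{claim}\label{cl:L0}
If $b_2>0$, then $b_2\le t^*$, and at most one colour has a point of degree greater than $n-b_2$. Moreover, such a point has no neighbour of degree at least $N/2$.
\end{claim}
\begin{proof}
Suppose that an edge $uv$ has both degrees at least $N/2$ and $\deg u>n-b_2$. Place the $A$-shrubs at $u$ by default, and push the $B$-shrubs at $v$. At the levels $h\ge\min(d_u,d_v)$ with $h>n-b_2$, the $B$-shrubs supply enough, by Observation~\ref{obs:special}. At the other levels $h\ge\min(d_u,d_v)$, the supply is at least about $b>t^*$. Below these levels the load is at most $a$. Apart from spread roots, it has depth greater than $m$, by Lemma~\ref{lem:book}(b) and \eqref{eq:reach}. So $T$ fits.

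Thus there is no such edge, and so $b_2\le t^*$. If $u$ has red degree greater than $n-b_2$, then its red neighbours have blue degree greater than $N/2$. A point of blue degree greater than $n-b_2$ would be blue-adjacent to one of them.
\end{proof}

\begin{claim}
If $b_2=0$, then all degrees are less than $n$.
\end{claim}
\begin{proof}
First, no edge has $\deg u\ge n$, $\deg v>a$ and $\nu(u,v)>n$. Otherwise, use the default placement with $A$-hub $u$. This works by Lemma~\ref{lem:book}(b) and \eqref{eq:reach}, unless $d_u=n$ and $a_2=0$. In that case we also push a tiny share of the $A$-shrubs, using Observation~\ref{obs:special}.

Now suppose that $X=N(u)$ has size at least $n$. Let $Y=V\setminus X$ and $Q=\{x\in X:\nu(u,x)>n\}$. The points of $Q$ have red degree at most $a$. Either $Q=X$, or $|Y|=m$ and $X\setminus Q$ is blue-complete to $Y$. So $|Q|\ge a$.

Take a typical $x\in Q$, with red neighbourhood $H$. If $|X|=n$, then $H$ meets $Y$ in a non-null set. So $C=Q\setminus H$ is not null, and $|X\setminus H|>b$. By the first paragraph applied in blue, $x$ and the points of $C$ all have blue neighbourhood $V\setminus H$, and $|H|=m$. A point of $X\setminus(Q\cup H)$ would be blue to $x$, to $Y$ and to $C$, again contradicting the first paragraph. So $C=X\setminus H$, and $(H,C)$ is a large red pair.
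\end{proof}

Let $D$ be the largest degree in either colour. By these claims, we can name the colours so that $D$ is attained in red, and all red degrees are at least $m+b_2$ and greater than $m$. We postpone the case $D=b$ to Section~\ref{sec:regular}, and assume for now that $D>b$. Then $b_2<a$, by Claim~\ref{cl:L0}.

Call a point $v$ \emph{sound} if, in every order with $d_v\le a+b_2$, more than $a+b_2-d_v$ points of $N(v)$ have reach greater than $a+b_2$. A point whose degree is at least $a+b_2$ and greater than $a$ is sound. Otherwise the other colour would have a complete pair of disjoint sets of sizes greater than $a$ and $b$. In particular, every point is sound in red.

\begin{lemma}\label{lem:D}
Suppose that, in one of the colours, all degrees are at least $g>m$, and that $v$ is sound and adjacent to $u$. Then none of the following holds.
\begin{enumerate}[label=(\roman*),nosep]
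\item $\nu(u,v)>n$, $\deg u>b$ and $\deg u\ge N-g$.
\item $\nu(u,v)>n$, $\deg u>b$ and $\max(a_1,\kappa)\le g-m$.
\item $\max(a_1,\kappa)\le g-m<a$; the point $v$ has a neighbour $u'$ with
\[\deg u,\deg u'\ge N-b,\qquad\nu(u,u')>n,\qquad\nu(u,v)>n-t/2,\qquad\nu(u',v)>N-b;\]
and some family of blocks has $a'$ vertices in $A$ and $b'$ in $B$, where $t/2\le b'\le b_1-m$ and $t-b'<a-a'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be the $B$-hub. In (iii), give the stated family the hub $u'$. In (i) and (ii), put $a'=b'=0$. All other blocks have hub $u$. Fix an order, and start from the default placement, in which everything has depth at least $g$. Consider a level $h\le n$.

If no hub is trapped, the load is at most $q<g$. If $u'$ is trapped, then $u$ is not, and its blocks supply at least $m\ge t\ge n-h$. Equality requires $h=N-b$, and there $v$ supplies a further $a_2>0$. If $u$ and $v$ are both trapped, then we are in (iii), and $u'$ supplies $b'>n-h$.

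If only $v$ is trapped, the load is at most $a+b_2$. This is small enough unless $d_v\le a+b_2$, and then soundness lets us push enough $B$-shrubs. In that event $u$ is never trapped without $v$, so we are done.

It remains to treat the levels at which only $u$ is trapped. For these we push a share $\varphi$ of the shrubs at $u$, from the points of $N(u)$ of greatest reach. We need even mass slightly greater than $n-d_u-a_2-b'$, which is less than $a_1-a'$. So $\varphi<1$. Observation~\ref{obs:special} provides enough points at each level; in (ii) this uses $\deg u-m\ge g-m\ge a_1$.

We must now check the levels below $d_u$ again. Apart from spread roots, everything still has depth at least $g$. In (ii) and (iii), the load is at most $q+\varphi\kappa<g$. In (i), let $e=n-d_u\le g-m$. Up to an arbitrarily small error, $\varphi\le e/a$ and the load is at most
\[q+\varphi(b_1-a_1)\le a+(b-a)e/a\le m+e\le g.\]
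So we are done unless $b=2a$, $\lambda>0$, and $N(u)=H_{N-g}$.

In this last case let $I$ be the set of points of depth greater than $g$ and reach at most $g$. It is complete to $H_g$. As this pair is not large, $|I|<n-g$. If $N(u)\cap W_g$ is not contained in $I$, we move the roots of a tiny share of the default shrubs to points outside $I$. This lowers the load at level $g$. Otherwise $I$ contains fewer than $g-m$ points outside $N(u)$. But more than $g-m$ such points have positive degree into $N(u)$, as there is no large pair. We route the last tiny share of the pushed shrubs through those not in $I$, which again lowers the load at level $g$.
\end{proof}

By Lemma~\ref{lem:D}(i),
\begin{equation}\label{eq:noDS}
\nu(u,v)\le n\text{ for every red edge $uv$ with }\deg u=D.
\end{equation}
Fix $u$ of red degree $D$. Put $X=N(u)$, $Y=V\setminus X$, $g=N-D$ and $e=n-D=g-m<a$. The points of $X$ have red degree at most $e$ into $Y$. So they have blue degree at least $m$ into $Y$, and red degree at least $m$ into $X$. Since $(X,Y)$ is not a large pair, $e>0$. All degrees in both colours are at least $g$.

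\begin{lemma}\label{lem:F}
Let $v\in X$. Neither of the following holds.
\begin{enumerate}[label=(\roman*),nosep]
\item $\max(a_1,\kappa)>e$.
\item The point $v$ has a neighbour $u'$ with $\deg u'\ge N-b$ and $\nu(u,u')>n$; we have $\nu(u,v)>N-b$; and some family of blocks has at most $m$ roots and more than $t-b_2$ vertices in $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be the $B$-hub. In (i), all blocks have hub $u$. In (ii), the stated family has hub $u$, and the other blocks are placed by default at $u'$. Let $b'$ be the mass of $B$ at $u'$, and let $f$ be the larger of the even mass and the secondary mass at $u$. In (ii) we have $b'+f+b_2\ge t\ge e$.

Fix an order, and push the $B$-shrubs. At a level $h=n-\tau\ge d_v$ with $\tau\le t$, Observation~\ref{obs:special} shows that they supply at least about $b_2-t+\tau$. At a level $h\ge d_v$ with $h<N-b$, they supply about $b_2$, since at most $a$ points of $N(v)$ have reach at most $h$.

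Now let $h=n-\tau$ decrease from $n$ to $d_u$. Whenever the supply is about to become insufficient, we place a further share of the shrubs at $u$, as follows. More than $\tau$ points of $X$ have reach greater than $h$. Each one used so far as a root contributes to the supply, so one of them, $x$, is unused. Let $z$ be its deepest neighbour.

If $z$ has reach greater than $h$, we push from $x$, and all vertices except the roots count towards the supply. Otherwise $N(z)$ and $X$ both lie in $H_h$, so $z$ has a neighbour $x'\in X$ of depth at least $g+D-h=m+\tau$. A shrub with more secondary than even vertices then has its secondary vertices put at $z$, its even vertices at $x'$, and its root at a neighbour of $x'$ in $X$ of depth at least $m$. Any other shrub is pushed from $x$. Shrubs that are not needed are placed by default.

In this way the shrubs at $u$ can supply at least $f$. This suffices in (i). In (ii), the total available is at least about $b'+f+b_2-t+\tau\ge\tau$. If $h\ge d_v$, then $\tau<t$, and we have room to spare by the strict form of Observation~\ref{obs:special}, or trivially if $b_2=0$. If $h<d_v$, the total available is at least $t$. Should $\tau=t$, then $D=N-b$, so $b<2a$ and $a_2>b_2$, and the total exceeds $t$.

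At a level where $u'$ is trapped, all shrubs at $u$ are placed by default. They supply more than $t-b_2$, which together with the $B$-shrubs suffices.

Finally, consider the levels at which no $A$-hub is trapped. Each shrub placed by the procedure adds at most one vertex to the load beyond its number of vertices in $A$, and it supplies at least one. So this extra load is some $e'\le e$, up to a small error. If $h=n-\tau\ge N-b$, the load is at most about $a+e'+t-\tau<h$. If $h<N-b$, it is at most about $a+e'\le g$. Below depth $g$ there are only roots, of total mass less than $a$, and the even vertices placed at points $x'$. The roots are spread or have depth at least $m$, and the $s$th unit of those even vertices has depth at least $m+s$.

So we are done unless $a+e'=g$. Then $X=H_D$, and almost all the nonsingleton shrubs placed by the procedure are pushed paths on three vertices. The points of $Y$ of reach at most $g$ are red-complete to $H_g\subseteq X$, so there are at most $e$ of them. More than $e$ points of $Y$ have positive red degree into $X$, as there is no large pair. So for the last tiny share we can choose $z$ with reach greater than $g$, and $T$ fits.
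\end{proof}

We can now choose the hubs. By Lemma~\ref{lem:F}(i), $\max(a_1,\kappa)\le e$. By averaging, some $y\in Y$ has blue degree $\beta_y\ge Dm/g$ into $X$. We have $g(N-g)\le N^2/4\le Nm$, and $D>b$ rules out equality throughout. It follows that
\[g+\beta_y>n.\]
So the blue neighbourhoods of $u$ and $y$ have a union of size greater than $n$.

Moreover, $u$ is sound in blue. This is clear if $g\ge a+b_2$. Otherwise $D>a+b_2$, so some point of $X$ has depth greater than $a+b_2$, and it has at least $m$ blue neighbours in $Y$. By Lemma~\ref{lem:D}(ii) in blue, the blue degree of $y$ is at most $b$.

Thus $y$ has red degree at least $N-b$, and it has a red neighbour $v\in X$. We have $\nu(u,y)\ge N-b+\beta_y>n$. Hence
\[\nu(u,v)+\nu(y,v)\ge\deg v+\nu(u,y)>2n-t.\]
By \eqref{eq:noDS}, $\nu(y,v)>N-b$. Also $\nu(u,v)>N-b$: either $D>N-b$, or $\deg y=D$ and \eqref{eq:noDS} applies to $y$.

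By Lemma~\ref{lem:F}(ii) with $u'=y$, every block has at most $t-b_2$ vertices in $B$, and no family of blocks has mass in $(t-b_2,m]$ in $B$. Since $b_1=m+t-b_2$, the blocks split greedily into three families, each with at most $t-b_2$ vertices in $B$. Any two of these contain at least $m$ vertices of $B$, so each of the two largest contains at least $t/2$. The smallest contains at most $\min(t,b/3)$, while $b_1-a_1\ge b-a$. So one of the two largest has at least as many vertices in $B$ as in $A$, and strictly more if $b\ge2a$.

This family satisfies Lemma~\ref{lem:D}(iii), where the role of $u$ is played by whichever of $u$ and $y$ has $\nu(\cdot,v)>n-t/2$. This contradiction settles the case $D>b$.

\subsection{Regular Colourings}\label{sec:regular}

\begin{proof}[Proof of Proposition~\ref{prop:rest}]
In the remaining case $b\ge2a$, $b_2\le a_2$, and all degrees equal $b$. Everything except spread roots will have depth at least $b$. So we need only supply more than $n-h$ at each level $h\in[b,n]$, and here $n-h\le a$. The quantity $\delta(x,y)=|N(x)\setminus N(y)|$ is the same in both colours, and its mean is $b/2\ge a$.

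If $\delta=a$ almost everywhere, then $b=2a$ and the colouring is quasirandom~\cite{CGW}. Almost all pairs are then adjacent, so only roots are constrained. One, two or three hubs cover $2a$, $3a$ or $7a/2$ points. So $T$ fits, with one $A$-hub if $\lambda>0$, and with the blocks divided between two if $\lambda=0$.

Otherwise we may take a typical $u$, with $X=N(u)$ and $Y=V\setminus X$, such that $\delta(u,v)>a$ for a non-null set of $v\in X$. Call a point of $Y$ \emph{mixed} if it has positive red degree into both $X$ and $Y$. We can choose such a $v$ with positive degree into the mixed points. If not, more than $a$ points of $Y$ are red-complete to $X$. Then every $v\in X$ qualifies, so no point is mixed, and regularity of the degrees makes $(X,Y)$ a large pair. Let $y$ be a typical mixed neighbour of $v$. The neighbourhoods of $u,v,y$ are distinct, since the typical point $u$ is red to $v$ and blue to $y$.

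\case{Case 1:} $\lambda>0$.

Take $A$-hub $u$ and $B$-hub $v$. If $d_u>n$, the $A$-shrubs supply $b_1\ge a$. If equality holds, then $b_2>0$, and we push some $B$-shrubs as well. Otherwise $d_v>n$, and pushing the $A$-shrubs makes $a_1+a_2=a$ available. This suffices unless $X=H_b$. In that case we gain a little through the mixed points. If $b_2>0$, we fold a tiny share of the $B$-shrubs inside $Y$. If $\kappa>0$, we put all but the roots of a tiny share of the $A$-shrubs inside $Y$.

\smallskip
From now on $\lambda=0$, so each block has at most $m$ vertices in $B$. Choose a family ${\cal F}'$ of blocks with $a'$ vertices in $A$ and $b'$ in $B$, where $a'<b'\le m$. The family ${\cal F}$ of the remaining blocks has at least $a$ vertices in $B$. We push each family only as far as needed, always leaving a small share in default position. By Observation~\ref{obs:special}, a trapped hub has at least $n-h$ points available for pushing at level $h$. This is enough whenever some other hub contributes to the supply without being trapped, and always when $b>2a$.

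\case{Case 2:} $a_2>0$.

Take $B$-hub $v$, and put ${\cal F}$ at $u$ and ${\cal F}'$ at $y$. If $d_u>n$, then ${\cal F}$ supplies at least $a$, and at level $b$ one of $v,y$ supplies more. Otherwise $d_v>n$. Each family can supply its mass in $A$, so a total of $a$ is available. At level $b$, one of $u,y$ is not trapped, and its family supplies more than its mass in $A$.

\case{Case 3:} $a_2=0$.

We find hubs $u_1$ for ${\cal F}$ and $u_2$ for ${\cal F}'$, with a common neighbour, such that
\begin{equation}\label{eq:mixed}
\text{there is a positive density of edges between $N(u_1)\setminus N(u_2)$ and $V\setminus N(u_2)$.}
\end{equation}
If $b>2a$, take $u_1=y$ and $u_2=u$.

If $b=2a$, take any two points with $a\le\delta(u_1,u_2)<b$. Such points exist. Indeed, if $\delta(u,v)=b$, then $\delta(u,x)+\delta(v,x)=b$ for all $x$, and if one of these terms always vanished then $(X,Y)$ would be a large pair. If $\delta(u_1,u_2)>a$, then \eqref{eq:mixed} holds, as there is no large pair.

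If $\delta(u_1,u_2)=a$, let $S$ and $S'$ be the common red and common blue neighbourhoods, and let $R$ be the rest of $V$. If $R$ were red-complete to $S$ and blue-complete to $S'$, the degrees would force the pair $(S,S')$ to be both blue and red. So, after possibly swapping the colours and the two points, there is a positive density of red edges from $N(u_1)\setminus N(u_2)$ to $S'$. This gives \eqref{eq:mixed}. It also lets us push a little of ${\cal F}$ at level $n$, which is the only level at which both hubs can be trapped.

As in Case 2, a supply of $a$ is available. If $u_2$ is not trapped at level $b$, then ${\cal F}'$ supplies more than $a'$ there. Otherwise $N(u_2)=H_b$. If $a'=a$, then ${\cal F}$ provides the surplus. If not, \eqref{eq:mixed} lets us fold a tiny share of ${\cal F}$ wholly inside $W_b$. So $T$ fits in every case.
\end{proof}

\section{The Extremal Colourings}\label{sec:exact}

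By Propositions~\ref{prop:pair} and~\ref{prop:rest}, the following result completes the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:exact}
The colouring is not extremal.
\end{prop}

We return to the colouring of $K_{N-1}$ itself, and inequalities regain their usual meaning. We use the standard fact that, for $1\le j\le|E(T)|$, the tree $T$ splits into edge-disjoint subtrees with between $j$ and $3j$ edges. So if $\Omega(n)$ edges are marked and $j=o(n)$, then some subtree of order $O(j)$ contains $j$ marked edges.

\subsection{Filling a Clique}

Suppose that disjoint sets $K_0,P_0$ cover all but $o(n)$ vertices. Suppose also that each vertex of $K_0$ has $o(n)$ blue neighbours in $K_0$, and that each vertex of either set has $o(n)$ red neighbours in the other. Let $Y,Y'$ be the classes of $T$ in some order, with $|Y|=|P_0|+o(n)$ and $|Y'|\le|K_0|-\Omega(n)$.

Let $F$ be a tree with $N-|Y|-o(n)\le|F|\le N-|Y|$, where either $F=T$ or $\Delta(T)\le|Y|-\Omega(n)$. Suppose that a possibly empty subtree $F_0$ of order $o(n)$ is embedded in red, and that its vertices with neighbours outside $F_0$ lie in $K_0$. We may also specify one unused \emph{forbidden} vertex $z\in P_0$.

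\begin{lemma}\label{lem:fill}
Suppose that one of the following holds.
\begin{enumerate}[label=(\alph*),nosep]
\item The class $Y$ contains $\Omega(n)$ leaves of $T$. Also, $\Omega(n)$ leaves of $F$ have a parent that lies outside $F_0$, or whose image has at least $|F|-1$ red neighbours other than $z$.
\item The tree $F$ has $\Omega(n)$ vertices that are not leaves.
\end{enumerate}
Then, for any fixed $\gamma>0$, the embedding extends to a red copy of $F$ that avoids $z$ and has at most $\gamma n$ vertices outside $K_0$.
\end{lemma}
\begin{proof}
Let $\epsilon\to0$ slowly. Let $S\supseteq P_0$ consist of the vertices with at least $\epsilon n$ blue neighbours in $K_0$, and let $K\supseteq K_0$ be its complement.

(a) Suppose that all but $o(n)$ vertices of $K_0$ have red degree at least $|F|-1$. Set aside a small linear number of the given leaves. Embed the rest of $F$ greedily in $K_0$, putting their unembedded parents at such vertices that are blue to $z$. Then add the leaves.

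Otherwise there is a set $U\subseteq K_0$, of small linear size, of vertices with blue degree at least $|Y|$. We find a blue $T$. If one vertex has $\Omega(n)$ leaves in $Y$, put it in $U$. Embed the rest greedily, with $Y$ in $P_0$ and with $Y'$ in $K_0$ avoiding its blue neighbours, and add its leaves last.

If there is no such vertex, take two sets of $\Omega(n)$ leaves in $Y$, both much smaller than $U$, with disjoint sets of parents $\Pi^+$ and $\Pi^-$. Split $U$ into halves $U^+,U^-$, and choose $0\le j=o(n)$, so that the vertices of $U^-$ have at least $|Y|-j$ blue neighbours in $S$, while each $v\in U^+$ has a set $J(v)$ of $j$ blue neighbours in $K$. We shall map $\Pi^\pm$ into $U^\pm$.

Take a subtree of order $O(j)$ that contains $j$ leaves of the first set. Embed it greedily, starting from the parent of most of these $j$ leaves, and putting them in the sets $J(v)$ as soon as their parents are embedded. Each later parent has at most $j/2$ of them. Each vertex of $K$ lies in at most $\epsilon n$ sets $J(v)$, so all but $o(n)$ of these sets are at least half unused. Thus we succeed. Extend greedily to all of $T$ except the second set of leaves, with $Y$ in $P_0$. Only $|Y|-j$ vertices go into $S$ in total, so these leaves can be added.

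(b) The tree $F$ has either $\Omega(n)$ leaves with distinct parents, or $\Omega(n)$ disjoint paths of six vertices of degree $2$. So for some $d\in\{1,2\}$ it has $\Omega(n)$ disjoint, mutually nonadjacent \emph{gadgets}. Each gadget consists of a \emph{centre} of degree $d$ and its neighbours, which have bounded degree.

Let $j=\max(0,|F|-|K|)=o(n)$. We first extend the embedding so that it uses at least $j$ vertices of $S$. Choose $2j$ gadgets away from $F_0$. Let $\Sigma$ consist of $F_0$, these gadgets, their neighbours, and the branch vertices of the subtree that all these span. Embed $\Sigma$, apart from the gadgets, greedily in $K_0$. By averaging, all but $o(n)$ unused vertices of $K_0$ are blue to $z$ and can serve as either neighbour of the centre in all but $o(j)$ of the gadgets. Call these vertices \emph{good}.

Take a maximal family of disjoint red stars, each with an unused centre in $S$ and $d$ good leaves. Suppose that these stars and $F_0$ together use at least $j$ vertices of $S$. Then we assign as many stars as needed to gadgets, and embed the other gadgets in $K_0$. Each component of $F-\Sigma$ has at most two neighbours in $\Sigma$. So we can continue greedily in $K_0$ until only a linear number of other centres remain. Each of them is unsuited to $o(n)$ vertices of $K$, and each vertex of $K$ is unsuited to $o(n)$ of them. Hall's theorem completes the embedding.

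Otherwise, since $j\le|S|-|Y|+1$, there are $|Y|$ vertices of $S$ that each have fewer than $d$ red neighbours among the remaining good vertices. If $d=1$, this gives a blue $T$. If $d=2$, map $Y'$ to those remaining good vertices with the fewest red neighbours among these $|Y|$ vertices. Each has $O(1)$ of them, and they have fewer than $|Y|$ in total. So each vertex of $Y$ has an available image. Any two or more vertices of $Y$ have $|Y|-O(1)$ available images between them, and have all $|Y|$ unless they share a neighbour. No vertex of $T$ is adjacent to $|Y|-O(1)$ vertices of $Y$, either by hypothesis or because of the paths in $F=T$. So Hall's theorem gives a blue $T$.
\end{proof}

In Type I, we apply the lemma with $F=T$ and $Y=A$. If (b) fails, then almost all of $A$ consists of leaves, so (a) holds. Thus Type I is impossible.

\subsection{Two Cliques}

In Type II we have $b\ge2a-o(n)$ and $t=a-o(n)$. There are disjoint sets $C_0,D_0$ of size $b-o(n)$, in each of which every vertex has $o(n)$ blue neighbours. We call the other $o(n)$ vertices \emph{exceptional}.

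Say that $T$ is \emph{$k$-dominated} if some $k$ vertices of $A$ have more than $b-k$ neighbours.

\begin{claim}\label{cl:swap}
Let $k\le0.4a$. Suppose that $C,D$ are disjoint, with $|C|\ge b-o(n)$ and $|D|\ge b$, and that each vertex of either set has at most $k$ red neighbours in the other. Then $T$ is $k$-dominated.

If $k=\Omega(n)$, we may allow $o(n)$ vertices of $D$ to violate the degree condition, provided that each has at least $a/2$ blue neighbours in $C$.
\end{claim}
\begin{proof}
Suppose that $T$ is not $k$-dominated. Embed all but $k$ leaves in $B$ greedily in blue, with $A$ in $C$ and $B$ in $D$. Then add as many of these leaves as possible, allowing vertices of $B$ to be rearranged. Suppose that a leaf with parent $p$ is left, and let $w\in D$ be unused.

At most $k$ vertices of $A$ have images red to $w$, and these include the parents of all missing leaves. So at least $k$ embedded vertices of $B$ could be moved to $w$. The image of $p$ is red to $w$, and so it is blue to one of them. We move that vertex to $w$ and put the leaf in its place, a contradiction.

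For the last statement it suffices to use the violating vertices first, since switching never vacates a vertex. Root $T$ in $A$. More than $k$ vertices of $A$ have children. So there are $\Omega(n)$ disjoint edges $xy$, with $x\in A$ the parent of a vertex $y$ of bounded degree, whose depths agree modulo $4$. Take a subtree of order $o(n)$ that contains enough of these edges, along with the children of their lower ends. Embed it from the top down, putting the vertices $y$ at the violating vertices. There are at least $a/2-k-o(n)$ choices for each $x$.
\end{proof}

Let $s$ be a vertex such that all components of $T-s$ have order at most $n/2$. Let $\Sigma_k$ be the total order of the $k$ largest components, or of all of them if there are fewer than $k$. We call $T$ a \emph{tripod} if $b=2a+o(n)$ and three components have order $a+o(n)$.

\begin{claim}\label{cl:branches}
We have $\Sigma_{\lfloor0.4a\rfloor}\ge1.2a-o(n)$. If $T$ is $k$-dominated, then $\Sigma_j\ge t+j$ for $j=\min(k,\deg s)$.
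\end{claim}
\begin{proof}
At most $a$ components are not singletons. Besides their roots, they contain at least $n-1-m=a+t-1$ vertices. This gives the first statement, and the second when $\deg s<k$.

Otherwise choose $k$ components, including all those that meet the dominating set. If $s$ is not in that set, they contain its $k$ vertices and at least $b-k$ vertices of $B$. If $s$ is in it, they contain $k$ roots, $k-1$ vertices of $A$, and at least $b-k+1-m$ further vertices of $B$.
\end{proof}

\begin{claim}\label{cl:red}
Suppose that $w$ has red degree at least $b-o(n)$, with at least $k=\Omega(n)$ red neighbours in each of $C_0,D_0$. If $\Sigma_k\ge a+\Omega(n)$, then $T$ is a tripod.
\end{claim}
\begin{proof}
Suppose not. We put $s$ at $w$ and divide the components between the two cliques. Say that $w$ has $d\ge b/2-o(n)$ red neighbours in $C_0$. For a small $\gamma>0$, give $D_0$ the largest components until their order reaches $a+\gamma n$. The total is at most $\max(n/2,2a+2\gamma n)$. For small enough $\gamma$ this is $b-\Omega(n)$, unless $b=2a+o(n)$ and the first two components have order $a+o(n)$. In that event the third has order $a-\Omega(n)$, and we skip the second.

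If more than $d$ components remain, move the smallest ones to $D_0$ until only $d$ do. There are enough neighbours in $D_0$, since $\deg s\le m$. All but $o(n)$ of the moved components are singletons, so they add at most $b/2-a+o(n)$ vertices. Both cliques now receive $b-\Omega(n)$ vertices, and we embed greedily, beginning with the neighbours of $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Only Type II remains.

\case{Case 1:} There are $\Omega(n^2)$ red edges between $C_0$ and $D_0$.

Suppose first that $T$ is a tripod. Take two hubs in the first clique, both typical and with positive red degree into the second. Use them for all of $T$ except one large component, which gets two hubs in the second clique. A small share of the shrubs in the first clique can be folded on crossing edges, so $T$ fits. This contradicts Lemma~\ref{lem:embed}.

So $T$ is not a tripod. By Claims~\ref{cl:branches} and~\ref{cl:red}, each exceptional vertex has at least $a/2$ blue neighbours in one of $C_0,D_0$. Add it to the other set. We may assume that $D_0$ grows to a set $D$ of size at least $b$. Let $k$ be the largest red degree between $C_0$ and $D_0$, plus the number of exceptional vertices. The same two claims show that $k\le0.4a$ and that $T$ is not $k$-dominated. This contradicts Claim~\ref{cl:swap}.

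\case{Case 2:} There are $o(n^2)$ such edges.

We may assume that all red degrees between $C_0$ and $D_0$ are $o(n)$. We first show that every blue degree is at most $b+o(n)$.

Suppose that $w$ has blue degree $b+\Omega(n)$. It has $\Omega(n)$ blue neighbours in each clique, and at least $a+\Omega(n)$ in one of them, say $D_0$. Let the \emph{excess} of a subtree be its number of vertices in $B$ minus its number in $A$. For a small $\gamma>0$, take a lowest vertex $s'$ whose subtree has excess greater than $\gamma n+1$. We can select $O(\gamma n)$ of its children whose subtrees have total excess between $\gamma n$ and $3\gamma n$.

Put $s'$ at $w$ and the selected children in $C_0$. Put its other neighbours in $D_0$ as far as possible, starting with the at most $a$ that are not leaves. Any that remain are leaves in $B$, at most $m-a$ in number, and they go into $C_0$. Continuing greedily in blue, each clique receives $b-\Omega(n)$ vertices, and we obtain a blue $T$.

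So all red degrees are at least $b-o(n)$. Add each exceptional vertex to the clique in which it has more red neighbours, obtaining a partition $C\cup D$. Let $k$ be the largest red degree between $C$ and $D$, attained by $w\in C$, say. By the three claims, either $k=o(n)$ and $T$ is $k$-dominated, or $k=\Omega(n)$ and $T$ is a tripod. In the first event we may take $C_0=C$ and $D_0=D$.

In either event, let $j$ be minimal with $\Sigma_j\ge t+j$. Then $j\le k$ and $j=o(n)$. Put $s$ at $w$. We choose a subtree $F$ with $|F|\le n-t=N-b$, as follows.
\begin{itemize}
\item If $\Sigma_j\le b-\Omega(n)$, put the roots of the $j$ largest components at red neighbours of $w$ in $D_0$. Let $F$ be $T$ with the other vertices of these components deleted, and let $K_0=C_0$.
\end{itemize}
Otherwise minimality shows that $j=2$, that $b=2a+o(n)$, and that the two largest components have orders between $t-o(n)$ and $t$.
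\begin{itemize}
\item If the largest has order less than $t$, put both roots at red neighbours of $w$ in $D_0$. Let $F$ consist of $s$ and these two components, and let $K_0=D_0$.
\item If the largest has order $t$, reserve a red neighbour $z\in D_0$ of $w$ for its root, and declare $z$ forbidden. Let $F$ be $T$ with this component deleted, and let $K_0=C_0$.
\end{itemize}
If $k=\Omega(n)$ and $K_0=C_0$, we also embed the other $o(n)$ neighbours of $s$ in $F$ now, at vertices of $C_0$ that are blue to $z$. Let $F_0$ be the part of $F$ embedded so far.

The rest of $T$ has order $b-\Omega(n)$, and can be added greedily in the other clique at the end. So it suffices to embed $F$. If $|F|\le b-\Omega(n)$, we do so greedily. Otherwise we apply Lemma~\ref{lem:fill} with $Y=B$. It remains to verify (a) when almost all vertices of $F$ are leaves.

The class $B$ contains at least $b-a$ leaves of $T$. If $\Omega(n)$ leaves of $F$ have parents outside $F_0$, we are done. This covers the third construction when $k=o(n)$, thanks to the second component. Otherwise, since $|F|\ge a+\Omega(n)$, some vertex $c\in A\cap F_0$ has $\Omega(n)$ leaves. Its image lies in $K_0$, and is blue to $z$ if there is a forbidden vertex.

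If this image had blue degree at least $b$, we could embed $T$ in blue, with $A$ in $K_0$ avoiding its blue neighbours, and with the leaves of $c$ last. So its red degree is at least $N-b-1\ge|F|-1$. Thus (a) holds, and there is a red copy of $T$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

Together, Theorems~\ref{thm:DRS} and~\ref{thm:main} show that for $t_2\ge2t_1$ the degree at which Burr's conjecture first fails is $t_2-t_1+\tilde O(t_2^{2/3})$. The true order of the second term remains open.

For $t_2<2t_1$ we do not claim that the bound $t_1$ is sharp. Double stars satisfy Burr's formula when $t_2/t_1$ is below about $1.699$~\cite{NSZ}, and it would be interesting to know the threshold as a function of this ratio.

Finally, our proof gives no useful value of $n_0$. We do not know whether Theorem~\ref{thm:main} holds for trees of every order.

\end{document}
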